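\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\coker}{coker}

\title{Building simple Smale flows from Heegaard diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A simple Smale flow has one attracting orbit, one repelling orbit and one chaotic saddle set. Sullivan classified those on $S^3$ that are modeled on the Lorenz template. We extend the classification to every template, in terms of Heegaard diagrams, and give an explicit list for Lorenz-like templates with any number of twisted and untwisted bands. We also show that every two-component link occurs as the attractor and repeller. For each link we find the least number of branch lines needed and all the possible saddle dynamics.
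\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A nonsingular Smale flow on a 3-manifold has finitely many attracting and repelling closed orbits, and its saddle sets are suspensions of subshifts of finite type. When the saddle sets are single orbits, Wada \cite{Wa} determined the links of closed orbits that arise in $S^3$. Franks \cite{F85} determined which subshifts can occur together in $S^3$, but his criterion does not record how the basic sets are knotted.

Sullivan \cite{Su} took up the embedding problem for \emph{simple} Smale flows, whose basic sets are an attractor $a$, a repeller $r$ and one chaotic saddle set. His main theorem classifies those on $S^3$ that are modeled on the Lorenz template. In particular, $a\cup r$ is then a Hopf link or a trefoil with a meridian. He ended by asking whether $a\cup r$ is restricted at all when the template is left free. Later classifications have gone one template at a time. Yu \cite{Y09} twisted one or both Lorenz bands, and allowed other ambient manifolds. Haynes and Sullivan \cite{HS}, and Adhikari and Sullivan \cite{AS}, treated templates with four bands. Examples with full shifts are built in \cite{Su2}, and Liu and Zhao \cite{LZ} give isotopy invariants. As far as we know, Sullivan's question has remained open.

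Here we treat all templates at once. A template with $n$ branch lines determines two systems of $n$ curves on a surface. The configurations of its simple Smale flows correspond exactly to the ways of placing these curves in a Heegaard splitting of genus $n+1$ (Theorem~\ref{thm_class}). The genus of the surface sorts templates into three kinds: those that model no simple Smale flow, those that determine the exterior of $a\cup r$, and those that force one of $a$ and $r$ to be a cable of the other (Theorem~\ref{thm_three}). For Lorenz-like templates with any number of bands, each twisted or not, we obtain the complete list of links (Theorem~\ref{thm_LS}). The case of two bands contains the $S^3$ classifications of Sullivan and Yu.

The answer to Sullivan's question is that there is no restriction. Every two-component link occurs, in every closed orientable 3-manifold, and the least number of branch lines is given by a Heegaard genus (Theorem~\ref{thm_links}). In $S^3$ the only relation between the link and the dynamics on the saddle set is the group form of Franks' linking number formula (Theorem~\ref{thm_dyn}). For instance, every link with linking number $\pm1$ occurs with a saddle set equivalent to the Lorenz one.

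Several ideas are borrowed. Completing a thickened template by a thickened surface is due to B\'eguin and Bonatti \cite{BB} and to Yu \cite{Y12}, who also proved that a template has only finitely many completions in a given manifold. Shil'nikov \cite{Sh} found that cancelling two saddle points with several connecting orbits creates a suspended shift; see also \cite{GY}. Lemma~\ref{lem_diagram} runs this bifurcation backwards. Marking crossings in a Heegaard diagram to get a nonsingular vector field, and describing a knot by two base points, are familiar from Heegaard Floer theory \cite{OS1,OS2}. The matrix argument in Section~\ref{sec5} adapts a method of Franks \cite{F85}.

Background is collected in Sections \ref{sec1} and \ref{sec2}. Section~\ref{sec3} gives the general classification, Section~\ref{sec4} the Lorenz-like case, and Section~\ref{sec5} the realization theorems.

\section{Knots, links and splittings}\label{sec1}

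Throughout, $M$ is a closed connected orientable 3-manifold.

Let $K\subset S^3$ be a knot. For coprime integers $d\ge0$ and $q$, the \emph{cable} $(d,q)K$ is the curve on the boundary of a tubular neighborhood of $K$ that is homologous there to $d$ standard longitudes plus $q$ meridians. It has linking number $q$ with $K$. As in \cite{Su}, we count as cables both the meridian $(0,1)K$ and an unknot split from $K$, written $(0,0)K$. Filling the exterior of $K$ so that $(d,q)K$ bounds a disk is \emph{$q/d$ surgery}. The geometric intersection number of two slopes on a torus is denoted by $\Delta$. We put $L(0,1)=S^1\times S^2$.

\begin{prop}\label{prop_surgery}
\begin{itemize}
\item[(a)] The result of $q/d$ surgery on the unknot is homeomorphic to $L(|q|,1)$ if and only if $d\equiv\pm1 \pmod q$.
\item[(b)] \textup{(Moser \cite{Mos})} If $d\ge1$ and $q/d$ surgery on the nontrivial $(k,l)$ torus knot has cyclic fundamental group, then $q=dkl\pm1$.
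\item[(c)] \textup{(Gabai \cite{Ga})} Zero surgery on a nontrivial knot does not give $S^1\times S^2$.
\end{itemize}
\end{prop}

Part (a) is a case of the classification of lens spaces. The next proposition is also standard.

\begin{prop}\label{prop_group}
Let $Q$ be a compact orientable 3-manifold bounded by a torus, and suppose that $\pi_1Q=\langle \xi,\eta\mid \xi^k\eta^l\rangle$.
\begin{itemize}
\item[(a)] If $|k|=1$ or $|l|=1$, then $Q$ is a solid torus.
\item[(b)] If $\{|k|,|l|\}=\{2,3\}$, then $Q$ is the exterior of a trefoil.
\item[(c)] If $Q$ is the exterior of a knot in $S^3$, then $k$ and $l$ are coprime and the knot is a $(k,\pm l)$ torus knot, possibly trivial.
\end{itemize}
\end{prop}

\begin{proof}
In (a) and (b) the group is not a nontrivial free product, so $Q$ is irreducible by the Poincar\'e conjecture \cite{MT}. The loop theorem gives (a). In (b) the group has a center, so $Q$ is Seifert fibered \cite{W67}. The base is a disk with cone points of orders 2 and 3, and there is only one such manifold. In (c), coprimality follows from $H_1(Q)=\Z$, and torus knots are determined up to mirror image by their groups \cite[Chapters 3 and 6]{BZ}.
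\end{proof}

A \emph{Heegaard splitting} $M=V\cup_\Sigma W$ divides $M$ into two handlebodies. Suppose they have genus $n+1$. A knot is a \emph{core} of $V$ if some $n$ disjoint disks cut $V$ into a solid torus with that knot as its core. A knot in $S^3$ has \emph{tunnel number} at most $n$ exactly when it is a core of a handlebody in a splitting of genus $n+1$. Waldhausen \cite{W68} showed that $S^3$ has just one splitting of each genus, up to isotopy.

Where two curves cross on a surface, a small isotopy creates two further crossings, of opposite signs, and affects no other curves. We call this a \emph{finger move}.

\section{Dynamics of flows}\label{sec2}

We consider only nonsingular flows. Such a flow is a \emph{Smale flow} if its chain-recurrent set is hyperbolic and one-dimensional and its stable and unstable manifolds meet transversally. It is \emph{simple} if its basic sets are an attracting closed orbit $a$, a repelling closed orbit $r$, and a saddle set $\Lambda$ that is not a single orbit.

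\begin{defn}
A \emph{template} $T$ consists of \emph{branch lines} $1,\dots,n$ and finitely many \emph{bands}. Each band $b$ runs from one line to another, possibly the same, and has a sign $\eps_b=\pm1$. Bands of sign $-1$ are called \emph{twisted}. The bands leaving each line are linearly ordered, and so are the bands arriving at each line.

The \emph{signed matrix} of $T$ has entries in $\Z[\tau]$, where $\tau^2=1$. Its $(i,j)$ entry counts the bands from $i$ to $j$, a twisted band having weight $\tau$. Setting $\tau=1$ gives the \emph{incidence matrix}, and setting $\tau=-1$ gives the \emph{structure matrix} $S$. We require the incidence matrix to be irreducible and not a permutation matrix.
\end{defn}

These data are called a geometric type in \cite{BB}. Any number of bands may meet along a branch line. The sign records only the parity of the twisting; full twists and knotting belong to the embedding.

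To thicken $T$, take a box $C_i=[-1,1]^3$ for each line, with coordinates $(u,s,t)$ and vector field $u\bd_u-s\bd_s+\bd_t$. In $(-1,1)$ choose disjoint closed intervals $J_b$ for the bands leaving line $i$, in the given order. Likewise choose intervals $J'_b$ for the bands arriving at each line. For a band $b$ from $i$ to $j$, glue
\[
J_b\times[-1,1]\times\{1\}\subset C_i\qquad\text{to}\qquad [-1,1]\times J'_b\times\{-1\}\subset C_j
\]
by a product of two affine maps, both increasing if $\eps_b=1$ and both decreasing otherwise. The result is the \emph{thickened template} $N=N(T)$. It is an oriented handlebody whose maximal invariant set is a hyperbolic suspension of the subshift of the incidence matrix. Collapsing the $s$ direction gives the usual branched surface. The \emph{exit set} $\bd_-N$ is the part of $\bd N$ in the faces $u=\pm1$ and $t=1$. The \emph{entrance set} $\bd_+N$ is the part in the faces $s=\pm1$ and $t=-1$. They meet along the \emph{dividing curves}.

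\begin{defn}
A simple Smale flow is \emph{modeled on} $T$ if $\Lambda$ has an isolating neighborhood that is orbit equivalent to $N(T)$ and to which no orbit returns after leaving.
\end{defn}

The no-return condition is implicit in \cite{Su} and its sequels, where the manifold is assembled from $N$ and two solid tori.

\begin{lem}\label{lem_model}
Every simple Smale flow is modeled on some template.
\end{lem}

\begin{proof}
The saddle set has an isolating neighborhood orbit equivalent to some $N(T)$; see \cite{BW,BB} and \cite[Sections 2 and 3]{Y12}. Let $N_j$ consist of the points whose orbits cross at least $j$ gluing rectangles in each time direction before leaving $N(T)$. This is a union of flow boxes. With their sides shaved to be transverse, they form the thickening of a finer template. During one passage through $N(T)$, an orbit meets $N_j$ in a connected set.

Take a Lyapunov function that vanishes on $\Lambda$ and decreases along nonrecurrent orbits. As $j\to\infty$, the sets $N_j$ shrink to $\Lambda$. The points where their orbits leave $N(T)$ approach the compact set in which the local unstable manifold of $\Lambda$ meets $\bd N(T)$, and the function is negative there. So for large $j$ these orbits cannot return to $N_j$.
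\end{proof}

Suppose a flow on $M$ is modeled on $T$. Let $A$ and $R$ be small tubular neighborhoods of $a$ and $r$ with transverse boundaries, and let $E$ be the link exterior. Flowing forward embeds $\bd_-N$ in $\bd A$, and flowing backward embeds $\bd_+N$ in $\bd R$. The remaining orbits identify the rest of $\bd R$ with the rest of $\bd A$. Call this common surface $F$. Then
\[
E\cong N\cup (F\times[0,1]),
\]
with $\bd F\times[0,1]$ glued along the dividing curves. Collapsing the orbit segments of $E$ that lie outside $N$ gives the following object.

\begin{defn}
A \emph{configuration} of $T$ in $M$ is a decomposition $M=A\cup N\cup R$, where $A$ and $R$ are solid tori, $A\cap N=\bd_-N$, $R\cap N=\bd_+N$, and $F=A\cap R$ is a surface bounded by the dividing curves. Two configurations are identified if a homeomorphism of $M$ matches the pieces and is the identity on $N$.
\end{defn}

A configuration determines the link $a\cup r$ together with the embedded template, up to homeomorphism of $M$. In $S^3$ this means up to isotopy and mirror image. Conversely, every configuration comes from a simple Smale flow modeled on $T$. Put the product flow on $F\times[0,1]$, and put an attracting and a repelling orbit, with either direction, in $A$ and $R$. The gluing can be made smooth; see \cite{Mor}, \cite[Section 3]{Su} and \cite[Section 4]{Y12}.

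We also need the intrinsic classification of saddle sets. By a \emph{signed matrix} we mean a square matrix $B$ over $\Z_+[\tau]$ whose value at $\tau=1$ is irreducible and not a permutation matrix. Write $S_B$ for its value at $\tau=-1$. Such a matrix defines a suspended subshift with a double cover. For a template this is the saddle set, with the orientation cover of its unstable bundle. A \emph{twistwise equivalence} is a topological equivalence that lifts to the covers. We call $B$ \emph{orientable} if its cover is trivial, that is, if every cycle of its graph has weight 1.

\begin{prop}\label{prop_flow}
\begin{itemize}
\item[(a)] \textup{(Franks \cite{F84})} Two orientable signed matrices are twistwise equivalent if and only if they have the same $\coker(I-S_B)$ and the same $\det(I-S_B)$.
\item[(b)] \textup{(Boyle and Sullivan \cite[Theorem 6.4]{BS})} If $B$ and $B'$ are twistwise equivalent, then $I-B$ and $I-B'$, enlarged by identity blocks, are related by elementary operations over $\Z[\tau]$. The converse holds when both are nonorientable.
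\end{itemize}
\end{prop}

Here an elementary operation adds a multiple of one row or column to another. In (a) we use that, for orientable $B$, the matrix $S_B$ is conjugate to the incidence matrix by a diagonal matrix of signs.

\section{The diagram of a template}\label{sec3}

Let $T$ have $n$ branch lines. For each $i$ take oriented circles $\alpha_i$ and $\beta_i$. On $\beta_i$ place a \emph{marked point} $x_i$, followed by one point for each band leaving line $i$, in order. On $\alpha_i$ place $x_i$, followed by one point for each band arriving at line $i$, in order. Identify points with the same name. Thicken the resulting graph to an oriented surface $P=P(T)$ in which $\beta$ crosses $\alpha$ with sign $\eps_b$ at $b$ and with sign $-1$ at each $x_i$. Then $P$ is connected, and
\[
\beta_i\cdot\alpha_j=(S-I)_{ij}.
\]
Cap the boundary circles of $P$ with disks, called \emph{faces}, to get a closed surface $\widehat P$. The \emph{excess} of $T$ is
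\[
e(T)=\operatorname{genus}(\widehat P)-n .
\]

\begin{lem}\label{lem_diagram}
The handlebody $N$ is homeomorphic to $P\times[0,1]$ with 2-handles attached along the curves $\alpha_i\times\{0\}$ and $\beta_i\times\{1\}$. The dividing curves correspond to $\bd P\times\{\frac12\}$, and the exit set lies on the side of $P\times\{0\}$.
\end{lem}

\begin{proof}
Add flow collars to the exit and entrance sets, so that each dividing curve becomes an annulus of orbit segments. In every box replace $\bd_t$ by $\varphi(t)\bd_t$, where $\varphi=1$ near $t=\pm1$ and $\varphi$ has exactly two zeros, both simple, at $t=\pm\frac12$. This creates two saddle points $o_i^\pm=(0,0,\pm\frac12)$ in $C_i$. The stable manifold of $o_i^-$ contains the half-plane $\{u=0,\ t<\frac12\}$, and the unstable manifold of $o_i^+$ contains $\{s=0,\ t>-\frac12\}$. The one-dimensional separatrices run straight to the boundary.

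An orbit that enters a box through the bottom cannot cross the plane $t=-\frac12$. So it either tends to the lower saddle or leaves through a side $u=\pm1$. Hence every orbit crosses at most one gluing rectangle, and in each time direction it tends to a saddle or leaves $N$. The new field is thus gradient-like. By Morse theory \cite{Sm}, there is a transverse surface $P'$ that meets each orbit once, apart from the saddles and their one-dimensional separatrices. Moreover $N$ is $P'\times[0,1]$ with 2-handles attached along
\[
\alpha_i=P'\cap W^s(o_i^-)\qquad\text{and}\qquad\beta_i=P'\cap W^u(o_i^+),
\]
on the exit side and the entrance side respectively.

The crossings of these curves are the orbits from upper to lower saddles. There is one, $x_i$, on the $t$-axis of each box, and one through the center of each gluing rectangle. Orient $\beta_i$ so that it runs in the direction $\bd_u$ above $o_i^+$. Starting from $x_i$, it then meets the outgoing bands in their order. Orient $\alpha_i$ so that it runs in the direction $\bd_s$ below $o_i^-$. Starting from $x_i$, it meets the incoming bands in their order. At the crossing of a band $b$, the frame formed by $\beta$, $\alpha$ and the flow is $(\eps_b\bd_u,\bd_s,\bd_t)$ in the target box. At $x_i$ it is $(-\bd_u,-\bd_s,-\bd_t)$. So the signs are $\eps_b$ and $-1$, and a regular neighborhood of the curves in $P'$ is a copy of $P$.

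It remains to see that $P'$ is no larger than this neighborhood. The flow identifies the complement of the curves in $P'$ with $\bd_-N\setminus G$, where $G$ is the trace of the unstable manifolds of all the saddles. The exit set is made of disks, namely the sides $u=\pm1$, joined by strips, namely the gaps between the gluing rectangles on the tops of the boxes. In each strip $G$ is the center line $s=0$. In each side $G$ is a star joining the point $(s,t)=(0,-\frac12)$ to the middle of each attached strip. Therefore $\bd_-N\setminus G$ is a collar of the dividing curves, and $P'\cong P$.
\end{proof}

From now on we identify faces with dividing curves. Let $M=V\cup_\Sigma W$ be a Heegaard splitting of genus $n+1$. Call an embedding $P\subset\Sigma$ \emph{admissible} if the $\alpha_i$ bound disjoint disks that cut $V$ into a solid torus, and the $\beta_i$ do the same in $W$.

\begin{thm}\label{thm_class}
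Let $T$ be a template with $n$ branch lines. The configurations of $T$ in $M$ are in bijection with the admissible embeddings of $P(T)$ in genus $n+1$ Heegaard splittings of $M$, taken up to homeomorphism. The attractor and repeller are the cores of the two solid tori, and $F$ is the closure of $\Sigma\setminus P$.
\end{thm}

\begin{proof}
Given a configuration, put $\Sigma=P\cup F$. By Lemma~\ref{lem_diagram},
\begin{equation}\label{eq_E}
E\cong\Sigma\times[0,1]\ \cup\ \text{2-handles along the $\alpha_i\times\{0\}$ and the $\beta_i\times\{1\}$}.
\end{equation}
The two ends of $E$ are the tori $\bd A$ and $\bd R$. So the part of $M$ on either side of $\Sigma\times\{\frac12\}$ is a solid torus with $n$ 1-handles attached. This gives a splitting of genus $n+1$ with an admissible embedding.

Conversely, given an admissible embedding, the union of $P\times[0,1]$ with neighborhoods of the $2n$ disks is a copy of $N$. The rest of $M$ consists of $F\times[0,1]$ and two solid tori, which gives a configuration.

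In both descriptions the data are the surface $F$ and the meridian slopes $\mu_a$ and $\mu_r$ on the tori $\bd_-N\cup F$ and $\bd_+N\cup F$. A homeomorphism of tori extends over solid tori exactly when it matches the meridians. So in both descriptions two sets of data are equivalent exactly when a homeomorphism of $F$, fixing $\bd F$, matches the slopes.
\end{proof}

By \eqref{eq_E}, the exterior is built from $\bd A$ with $n$ 1-handles and $n$ 2-handles, and the boundary matrix is $S-I$. With excision this gives
\begin{equation}\label{eq_H}
\coker(I-S)\cong H_1(E,\bd A)\cong H_1(M\setminus r,\,a).
\end{equation}
In $S^3$ the last group is $\Z/lk(a,r)\Z$. Taking orders recovers Franks' formula $|lk(a,r)|=|\det(I-S)|$ from \cite{F77}.

Now let $M=S^3$, and suppose that a simple closed curve $c\subset F$ is essential on both $\bd A$ and $\bd R$. Let $d_a,d_r\ge0$ be the numbers of times it winds around $A$ and $R$. In the picture \eqref{eq_E}, let $Z$ be the union of $A$, $R$ and a neighborhood of the annulus $c\times[0,1]$. Its boundary is a torus. Let $Q$ be the closure of $S^3\setminus Z$, and let $\mu$ be the slope on $\bd Q$ parallel to $c$. Compressing $\Sigma$ along $c$ leaves a genus $n$ Heegaard diagram. It describes the manifold $Y$ obtained by filling $Q$ along $\mu$.

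\begin{lem}\label{lem_annulus}
After exchanging $a$ and $r$ if necessary, one of the following holds.
\begin{itemize}
\item[(a)] $d_r=1$. Then $Z$ is a solid torus with core $a$, the repeller is the cable $\mu$ of $a$, and $Y$ is the surgery on $a$ along this cable.
\item[(b)] $d_a,d_r\ge2$. Then $Q$ is a solid torus, $\mu$ meets its meridian once, $Y=S^3$, and $a\cup r$ is a Hopf link.
\end{itemize}
\end{lem}

\begin{proof}
If $d_r=1$, then $R$ is a collar on an annulus in $\bd A$, and (a) follows. If $d_a=0$, then $c$ bounds a disk outside $R$. So it is the standard longitude of $r$, and $d_r=1$. By symmetry we are left with $d_a,d_r\ge2$.

In that case $Z$ is Seifert fibered over a disk, with regular fiber $c$ and exceptional fibers $a$ and $r$. It is not a solid torus, so $Q$ is one, by Alexander's theorem. The slope $\mu$ is not the meridian of $Q$, since otherwise $\pi_1S^3$ would map onto $\Z/d_a*\Z/d_r$. Thus the fibration extends over $S^3$. A Seifert fibration of $S^3$ has at most two exceptional fibers, and two such fibers form a Hopf link. So the core of $Q$ is a regular fiber, which gives (b).
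\end{proof}

\begin{thm}\label{thm_three}
Let $T$ be any template.
\begin{itemize}
\item[(a)] If $e(T)\ge2$, then no simple Smale flow on any $M$ is modeled on $T$.
\item[(b)] If $e(T)=1$, then all simple Smale flows modeled on $T$ have the same link exterior, obtained by attaching a 2-handle to $N$ along each dividing curve. If each end of this manifold is a torus, the configurations in $M$ are in bijection with the pairs of slopes along which it fills to $M$. Otherwise there are none.
\item[(c)] If $e(T)\le0$, then in every simple Smale flow on $S^3$ modeled on $T$, one of $a$ and $r$ is a cable of the other.
\end{itemize}
\end{thm}

\begin{proof}
Let the components of $F$ have genera $g_j$ and $k_j$ boundary circles. Since $P$ is connected and $\Sigma$ has genus $n+1$,
\begin{equation}\label{eq_genus}
\sum_j (g_j+k_j-1)=1-e(T).
\end{equation}
This proves (a). If $e(T)=1$, then $F$ is a union of disks. Its homeomorphisms fixing the boundary are isotopic to the identity, so (b) follows.

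If $e(T)\le0$, some component of $F$ is not a disk. It contains a curve $c$ that does not separate $\Sigma$. If $c$ bounded disks in both $\bd A$ and $\bd R$, these disks and $c\times[0,1]$ would form a nonseparating sphere in $S^3$. So we may assume that $c$ is essential on $\bd R$. If it bounds a disk in $\bd A$, then it is the standard longitude of $r$, and $r$ bounds a disk missing $a$. That is, $r=(0,0)a$. Otherwise Lemma~\ref{lem_annulus} applies.
\end{proof}

We can say more in case (c). Suppose that $e(T)=0$ and that neither curve system separates $\widehat P$. This is automatic when $e(T)\le0$ and $\det(I-S)\ne0$, because each system is then independent in homology. The curves form a Heegaard diagram on $\widehat P$ of a closed manifold $Y$.

For distinct faces $z$ and $w$, let $Q(z,w)$ be $N$ with 2-handles attached along all the other dividing curves. It is bounded by a torus, on which $z$ and $w$ are parallel curves of some slope $\mu$. Filling along $\mu$ gives $Y$. So $Q(z,w)$ is the exterior of a knot $K(z,w)\subset Y$ with meridian $\mu$.

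\begin{thm}\label{thm_zero}
Under these hypotheses, the configurations of $T$ in $S^3$ are exactly the following.
\begin{itemize}
\item[(a)] If $Y=S^3$, there is one for each face. The link $a\cup r$ is a Hopf link.
\item[(b)] If $Y=S^3$ and $K(z,w)$ is trivial, there are two for each ordered pair of coprime integers $d_a,d_r\ge2$. The link is a Hopf link, and $z$ and $w$ are parallel $(d_a,\pm d_r)$ torus knots.
\item[(c)] Let $\sigma$ be a slope along which some $Q(z,w)$ fills to $S^3$. There is one configuration in which $a$ is the core of the filling and $r$ is the curve $\mu$, and one with $a$ and $r$ exchanged. These two coincide exactly when $\Delta(\sigma,\mu)=1$.
\end{itemize}
\end{thm}

\begin{proof}
By \eqref{eq_genus}, all components of $F$ but one are disks. The remaining one is a punctured torus or an annulus.

For a punctured torus, $E$ is the connected sum of $Y$ and a thickened torus. The filling is $S^3$ exactly when $Y=S^3$ and $\mu_a$ meets $\mu_r$ once. Homeomorphisms of the punctured torus act transitively on such pairs of slopes. This gives (a).

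Suppose that an annulus joins $z$ to $w$. Its core is essential on both tori, since each torus is a sphere with this annulus attached as a tube. So Lemma~\ref{lem_annulus} applies, with $Q=Q(z,w)$.

If $d_a,d_r\ge2$, then $Y=S^3$ and $K(z,w)$ is trivial. In that situation the slopes $\mu_a$ and $\mu_r$ amount to Seifert invariants $(d_a,e_a)$ and $(d_r,e_r)$, normalized so that the filling is $S^3$ exactly when $e_ad_r+e_rd_a=\pm1$. Dehn twists of the annulus change $(e_a,e_r)$ by multiples of $(d_a,-d_r)$. One solution remains for each sign, which gives (b).

If $d_r=1$, then $Z$ is a solid torus filling $Q$ along some slope $\sigma$. Also $d_a=\Delta(\sigma,\mu)$, and $R$ is a collar in $Z$ on the entrance annulus of $\bd Q$. Collars exist and are unique up to isotopy, so each $\sigma$ gives exactly one configuration with $d_r=1$. Likewise it gives exactly one with $d_a=1$. This is (c).
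\end{proof}

\begin{cor}
There is an algorithm that decides whether a given template models a simple Smale flow on $S^3$.
\end{cor}

\begin{proof}
By \eqref{eq_genus} there are finitely many surfaces $F$ to try. Build the manifold \eqref{eq_E} for each, and keep those with a single torus at each end. By Fox's reimbedding theorem \cite{Fox}, such a manifold is a link exterior in $S^3$ if and only if it embeds in $S^3$. Embeddability of a triangulated 3-manifold in $S^3$ is decidable \cite{MSTW}.
\end{proof}

\section{Lorenz-like Smale flows}\label{sec4}

For $m\ge2$, the \emph{Lorenz-like template} $\LL(\eps_1,\dots,\eps_m)$ has one branch line and $m$ bands. The bands have the given signs and arrive in the same order as they leave. The opposite stacking order gives the mirror image. The Lorenz template is $\LL(+,+)$, and Yu's templates are $\LL(+,-)$ and $\LL(-,-)$.

Put $\eps_0=-1$, read indices modulo $m+1$, and set
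\[
\delta=\eps_0+\eps_1+\dots+\eps_m,\qquad p=|\delta| .
\]
By \eqref{eq_H}, every flow on $S^3$ modeled on this template has $|lk(a,r)|=p$. A \emph{block} is a run of at most $m+1$ cyclically consecutive signs, possibly empty. Let $\rho$ be the largest absolute value of the sum of a block.

The diagram can be drawn on the torus $\TT=(\R/(m+1)\Z)\times(\R/\Z)$, with coordinates $(\theta,y)$. Choose a smooth function $f\colon\R\to\R$ with $f(\theta+m+1)=f(\theta)+\delta$. We require $f$ to take integer values exactly at the integers, with $f'(i)$ of sign $\eps_i$. Let $\alpha$ be the curve $y=0$ and let $\beta$ be the curve $y=f(\theta)$. They cross in the same cyclic order along both curves, with signs $\eps_0,\dots,\eps_m$. So their regular neighborhood is $P$. As a Heegaard diagram on $\TT$ they describe $Y=L(p,1)$, up to orientation.

Let $h(i)$ be the integer part of $f$ on $(i,i+1)$, so that $h(i)-h(i-1)=\eps_i$. Consider a point $z=(\theta,y)$ of the cylinder $\R\times(\R/\Z)$ that does not lie over the curves. Let $\lambda(z)$ be the number of its lifts to the plane that lie between $(\theta,0)$ and $(\theta,f(\theta))$, counted negatively if $f(\theta)<0$. The function $\lambda$ is locally constant, and it increases by $\delta$ when $\theta$ increases by $m+1$.

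Over $(i,i+1)$ the complement of the curves consists of two strips, with $\lambda=h(i)$ and $\lambda=h(i)+1$. A region continues across $\theta=i$ exactly when its value of $\lambda$ occurs on both sides. So all regions are disks unless $h$ takes only two values. That happens exactly when the signs $\eps_0,\dots,\eps_m$ \emph{alternate} cyclically. In all cases the excess is at most 0. If the signs do not alternate, then $\widehat P=\TT$ and Theorem~\ref{thm_zero} applies.

Given two points $z$ and $w$ off the curves, with $\theta_z<\theta_w<\theta_z+m+1$, put
\[
k=\lambda(w)-\lambda(z),\qquad l=\delta-k .
\]
As the points vary, each of $k$ and $l$ takes exactly those integer values that are within 1 of the sum of a block. If the two points lie in the same region of $\TT$, then $k$ is a multiple of $\delta$.

\begin{thm}\label{thm_LS}
Consider simple Smale flows on $S^3$ modeled on $\LL(\eps_1,\dots,\eps_m)$. Up to mirror images and the exchange of $a$ and $r$, the links $a\cup r$ that occur are exactly these.
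\begin{itemize}
\item[(1)] If $p=1$: the Hopf link, and the $(j,j+1)$ torus knot with a meridian, for $2\le j\le\rho$.
\item[(2)] If $p\ne1$: an unknot $a$ with $r=(d,p)a$, for every $d\ge1$ with $d\equiv\pm1\pmod p$. For $p=0$ this is the unlink.
\item[(3)] If $p=5$: in addition, the right-handed trefoil $a$ with $r=(1,5)a$.
\end{itemize}
If the signs do not alternate, the configurations are those of Theorem~\ref{thm_zero} with $Y=L(p,1)$. A pair of distinct faces contributes to that list exactly when $p=1$, or one of $k$ and $l$ is $\pm1$, or $\{k,l\}=\pm\{2,3\}$.
\end{thm}

\begin{proof}
Remove small disks about $z$ and $w$ from $\TT$, thicken, and attach 2-handles along $\alpha$ and $\beta$ on opposite sides. Call the result $Q(z,w)$. This agrees with the earlier definition when the signs do not alternate and the points lie in different faces.

\begin{lem}\label{lem_kl}
$\pi_1Q(z,w)=\langle\xi,\eta\mid\xi^k\eta^l\rangle$.
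\end{lem}

\begin{proof}
The vertical circles through $z$ and $w$ cut the twice punctured torus into two annuli, joined along two intervals. Each of $\alpha$ and $\beta$ crosses each annulus once. After an isotopy in the punctured torus, the two curves cross the intervals at the same points. By the definition of $\lambda$, the curve $\beta$ then makes $k$ more full turns than $\alpha$ in the annulus from $z$ to $w$, and $l$ more in the other.

Take the base point on the interval through $w$, and let $\xi$ and $\eta$ be the vertical loops in the two annuli. The fundamental group of the punctured torus is free on $\xi$, $\eta$ and $\alpha$, and $\beta=\eta^l\alpha\xi^k$. The 2-handles kill $\alpha$ and $\beta$.
\end{proof}

We now distinguish three cases. Note that alternating signs force $p=0$.

\medskip\noindent\textbf{Case 1: $p=1$.}
Here $Y=S^3$, and the Hopf link occurs by Theorem~\ref{thm_zero}(a). Every pair of distinct faces contributes, with $\sigma=\mu$. Since $k+l=\pm1$, we have $\{|k|,|l|\}=\{j,j+1\}$ for some $j\ge0$. Both $k$ and $l$ are within 1 of a block sum, so $j\le\rho$.

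If $j\le1$, then $Q(z,w)$ is a solid torus and $\mu$ is parallel to its core. All configurations from this pair of faces then give Hopf links. If $j\ge2$, then $K(z,w)$ is a $(j,j+1)$ torus knot, by Proposition~\ref{prop_group}(c). By Proposition~\ref{prop_surgery}(b), the only filling that gives $S^3$ is $\sigma=\mu$. The link is then $K(z,w)$ with a meridian.

It remains to realize each $j$ with $2\le j\le\rho$. The sums of a block and its complement add up to $\delta$, so some block has sum $\rho\delta$. Shortening it gives a block with sum $j\delta$. Hence we can choose $z$ and $w$ with $k=(j+1)\delta$ and $l=-j\delta$. These points lie in different faces, since two points in one face define the trivial knot.

\medskip\noindent\textbf{Case 2: $p\ne1$ and the signs do not alternate.}
Now $Y\ne S^3$, so only Theorem~\ref{thm_zero}(c) applies. After exchanging $a$ and $r$ if necessary, $Q(z,w)$ is the exterior of $a$. After taking a mirror image, $r=(d,p)a$ with $d=\Delta(\sigma,\mu)\ge1$. Moreover $p/d$ surgery on $a$ gives $L(p,1)$. By Proposition~\ref{prop_group}(c), the integers $k$ and $l$ are coprime and $a$ is a $(k,\pm l)$ torus knot.

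If one of $k$ and $l$ is $\pm1$, then $a$ is trivial, and $d\equiv\pm1\pmod p$ by Proposition~\ref{prop_surgery}(a). Otherwise $|k|,|l|\ge2$, and Proposition~\ref{prop_surgery}(b) gives
\[
|kl|-1\ \le\ d\,|kl|-1\ \le\ p\ =\ |k+l|\ \le\ |k|+|l| .
\]
So $(|k|-1)(|l|-1)\le2$, and coprimality forces $\{|k|,|l|\}=\{2,3\}$. All the inequalities are then equalities. Thus $\{k,l\}=\pm\{2,3\}$, $p=5$ and $d=1$. Since the slope is $+5$, the trefoil is right-handed.

For the converse, suppose that one of $k$ and $l$ is $\pm1$. Such a pair exists, because $k=1$ is within 1 of the sum of the empty block. Its points lie in different faces, because $\pm1$ is not a multiple of $\delta$. By Proposition~\ref{prop_group}(a), $Q(z,w)$ is a solid torus. Let $\mu_Q$ be its meridian and $\ell$ a longitude. Filling along $\mu$ gives $L(p,1)$, so $\mu=p\ell+q\mu_Q$ with $q\equiv\pm1\pmod p$. Each slope $\sigma=\ell+j\mu_Q$ fills to $S^3$, with $d=|q-jp|$. As $j$ runs through $\Z$, we get every $d\ge1$ with $d\equiv\pm1\pmod p$.

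Finally, if $p=5$, then some block has sum $2\delta/5$. So there is a pair of different faces with $\{k,l\}=\pm\{2,3\}$. For any such pair $Q(z,w)$ is a trefoil exterior, by Proposition~\ref{prop_group}(b). It therefore fills to $S^3$, and we have just seen that the resulting link is the one in (3).

\medskip\noindent\textbf{Case 3: the signs alternate.}
Here $p=0$, and we must show that exactly the unlink occurs. Choose $z$ and $w$ with $k=1$, so that $Q(z,w)$ is a solid torus. Joining $z$ to $w$ by a tube turns $\TT$ into a genus two surface containing $P$. The construction of Theorem~\ref{thm_zero}(c) then gives a configuration in $S^3$.

Now take any configuration in $S^3$. As in the proof of Theorem~\ref{thm_three}(c), we may assume that some curve $c\subset F$ is essential on $\bd R$.

Suppose that $c$ is essential on $\bd A$ too. Since $lk(a,r)=0$, Lemma~\ref{lem_annulus} shows that one component is the standard longitude of the other. Zero surgery on that other component has a genus one Heegaard diagram with intersection number 0, so it is $S^1\times S^2$. By Proposition~\ref{prop_surgery}(c) the component is trivial, and we have the unlink.

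Suppose instead that $c$ bounds a disk in $\bd A$. Then $r$ is a split unknot, so $\pi_1E=\pi_1(S^3\setminus a)*\Z$. The image of $\pi_1\bd R$ in this group is cyclic. By \eqref{eq_E} with $n=1$, this image and one more element generate $\pi_1E$. Grushko's theorem shows that $\pi_1(S^3\setminus a)$ is cyclic, so $a$ is trivial and we again have the unlink.
\end{proof}

For the Lorenz template, $p=1$ and $\rho=2$. The faces are an octagon and two bigons, and the dividing curves of the bigons are parallel to the two bands. The three cases in Sullivan's proof correspond to a punctured torus in $F$, an annulus from a bigon to the octagon, and an annulus between the bigons. The last has $(k,l)=(3,-2)$, which accounts for his trefoil.

\begin{cor}
For the Lorenz-like template with $m\ge3$ untwisted bands, the links $a\cup r$ in $S^3$ are the unknot with its $(d,m-1)$ cable, where $d\ge1$ and $d\equiv\pm1\pmod{m-1}$, and one further link when $m=6$. This link is the right-handed trefoil with its $(1,5)$ cable. The list is up to mirror images and the exchange of $a$ and $r$.
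\end{cor}

\section{Attracting and repelling links}\label{sec5}

We now fix the link and let the template vary. Sullivan \cite[Section 5]{Su} realized every knot as the attractor of a simple Smale flow, with a meridian as the repeller. In fact both orbits can be prescribed.

\begin{thm}\label{thm_links}
Every oriented two-component link $a\cup r$ in $M$ is the attractor and repeller of a simple Smale flow. For $n\ge1$, the flow can be modeled on a template with $n$ branch lines if and only if $M$ has a splitting $V\cup_\Sigma W$ of genus $n+1$ in which $a$ is a core of $V$ and $r$ is a core of $W$.
\end{thm}

\begin{proof}
The condition is necessary by Theorem~\ref{thm_class}. Suppose it holds. Choose disks that cut $V$ and $W$ down to neighborhoods of $a$ and $r$, and let $\alpha_1,\dots,\alpha_n$ and $\beta_1,\dots,\beta_n$ be their oriented boundaries. Move the $\beta$ curves by an isotopy of $\Sigma$ until every $\beta_i$ crosses every $\alpha_j$. By finger moves, arrange that each such pair has at least two crossings of each sign.

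Mark a negative crossing $x_i$ in each $\beta_i\cap\alpha_i$. Define a template with one band from $i$ to $j$ for each unmarked point of $\beta_i\cap\alpha_j$. The band has the sign of the crossing, and the orders are read along the curves, starting from the marked points. All entries of the incidence matrix are at least 3, so the matrix is irreducible and is not a permutation matrix. A regular neighborhood of the curves is an admissible embedding of $P(T)$, and Theorem~\ref{thm_class} gives the flow.

Finally, regard the link exterior as a cobordism from $\bd A$ to $\bd R$. It has a handle decomposition with only 1-handles and 2-handles. This gives a splitting of the required kind for some $n$, and stabilization gives one for every larger $n$.
\end{proof}

\begin{cor}\label{cor_tunnel}
Let $n\ge1$. Two knot types occur as the attractor and repeller of a simple Smale flow on $S^3$ modeled on a template with $n$ branch lines if and only if both have tunnel number at most $n$.
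\end{cor}

\begin{proof}
Necessity is immediate. Conversely, each knot is a core of a handlebody in some splitting of genus $n+1$. By Waldhausen's theorem we may isotope the two knots to be cores on opposite sides of the same splitting.
\end{proof}

The dynamics on the saddle set can be prescribed as well, subject only to \eqref{eq_H}.

\begin{thm}\label{thm_dyn}
Let $a\cup r$ be an oriented two-component link in $M$, and let $B$ be a signed matrix. There is a simple Smale flow with attractor $a$, repeller $r$, and saddle set twistwise equivalent to $B$ if and only if
\[
\coker(I-S_B)\cong H_1(M\setminus r,\,a).
\]
In $S^3$ the condition reads $\coker(I-S_B)\cong\Z/lk(a,r)\Z$.
\end{thm}

\begin{proof}
Necessity follows from Lemma~\ref{lem_model}, formula \eqref{eq_H} and Proposition~\ref{prop_flow}(b). For sufficiency, start with the curves from the proof of Theorem~\ref{thm_links}, taking $n$ larger than the size of $B$. Let $G$ be their algebraic intersection matrix. By \eqref{eq_H} it has the same cokernel as $I-S_B$, so the two determinants agree up to sign.

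\medskip\noindent\textbf{Case 1: $B$ is orientable.}
We remove the negative crossings by a device of Hempel \cite{He}. Let a negative crossing lie on $\beta_i\cap\alpha_j$. Replace a small disk around it by a punctured torus in which the two strands are disjoint arcs. In this punctured torus add closed curves $\beta'$ and $\alpha'$, parallel to the strands of $\beta_i$ and $\alpha_j$ respectively. This is a stabilization followed by two handle slides, so the link is unchanged. The negative crossing is replaced by three positive ones, on $\beta_i\cap\alpha'$, $\beta'\cap\alpha'$ and $\beta'\cap\alpha_j$. Subtracting the new row of the intersection matrix from row $i$ shows that the determinant is unchanged.

Do this at each of the $\nu$ negative crossings. We obtain a diagram with $n+\nu$ pairs of curves, all of whose crossings are positive, and with intersection matrix $G'$. Now make one finger move for each pair $\beta_i,\alpha_i$, old or new, and mark the negative crossing that it creates. The resulting template has no twisted bands, and its incidence matrix is $S=G'+I$. This matrix is irreducible: the old lines are all joined to one another, and each new line has bands to and from old ones. Its diagonal entries are at least 2. Finally,
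\[
\det(I-S)=(-1)^{n+\nu}\det G .
\]
An extra finger move at the start increases $\nu$ by one and leaves $G$ unchanged. So we can arrange that $\det(I-S)=\det(I-S_B)$. The cokernels agree by \eqref{eq_H}, and Proposition~\ref{prop_flow}(a) applies.

\medskip\noindent\textbf{Case 2: $B$ is nonorientable.}
Mark the diagram as in Theorem~\ref{thm_links}. Let $B_0$ be the signed matrix of the resulting template, so that $I-S_{B_0}=-G$. Reversing $\beta_1$ and choosing a new $x_1$ changes the sign of $\det G$. So we may assume that $I-S_{B_0}$ and $I-S_B$ have equal determinants.

Pad $B$ with zeros to size $n$. Two integer matrices of the same size, with the same cokernel and determinant, are related by elementary operations, by the Smith normal form. Apply these operations to $I-B$. We get a matrix $I-B'$ with $S_{B'}=S_{B_0}$. Equivalently,
\[
B'=B_0+(1+\tau)C
\]
for some integer matrix $C$.

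We next make $C$ nonnegative. Let $D$ be the value of $B'-I$ at $\tau=1$. It is nonzero, because of the padding. An elementary operation whose multiplier is an integer multiple of $1+\tau$ leaves $S_{B'}$ unchanged. On $D$ it acts as an elementary operation with an arbitrary even multiplier. Choose a nonzero entry $D_{ij}$. Add even multiples of column $j$ to the other columns to make their entries in row $i$ positive. Then use one of those columns to make $D_{ij}$ positive. Now add large even multiples of row $i$ to all the other rows, and finally add a large even multiple of another row to row $i$. In this way all entries of $D$ become as large as we wish. Since $D-2C$ depends only on $B_0$, we can make $C\ge0$.

Perform $C_{ij}$ finger moves between $\beta_i$ and $\alpha_j$, for all $i$ and $j$. Each move adds $1+\tau$ to the corresponding entry of the signed matrix, and does not change the link. We obtain a flow with attractor $a$ and repeller $r$ whose template has signed matrix $B'$. This template has a twisted band from line 1 to itself, so $B'$ is nonorientable. By Proposition~\ref{prop_flow}(b), it is twistwise equivalent to $B$.
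\end{proof}

Taking $B$ to be the $1\times1$ matrix $(m)$ gives the following.

\begin{cor}
Let $m\ge2$. A link $a\cup r$ in $S^3$ is the attractor and repeller of a simple Smale flow whose saddle set is an orientable suspension of the full $m$-shift if and only if $|lk(a,r)|=m-1$.
\end{cor}

With $m=2$, every link of linking number $\pm1$ occurs with the Lorenz dynamics. So the restriction to two links in Sullivan's theorem comes from the arrangement of the bands, and cannot be seen in the symbolic dynamics.

\begin{rem}[Concluding remarks]
The construction in Theorem~\ref{thm_links} also works when $a$ and $r$ are nonempty links, since the exterior still has equally many 1-handles and 2-handles. Thus any oriented link, divided in any way into two nonempty sublinks, is the set of attractors and repellers of a nonsingular Smale flow with a single saddle set.

Our classification, like Sullivan's, is of configurations. We have not classified the flows up to topological equivalence. For a general template it leaves a Dehn filling problem for finitely many manifolds, which we have solved explicitly only in Section~\ref{sec4}. When the signs there alternate, we list the link but describe the configurations only through Theorem~\ref{thm_class}. A list as short as that of Theorem~\ref{thm_LS} cannot hold for arbitrary stacking orders: by Corollary~\ref{cor_tunnel}, templates with one branch line already produce every knot of tunnel number one.
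\end{rem}

\end{document}
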